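\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\oM}{\overline{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\oEff}{\overline{\operatorname{Eff}}}
\newcommand{\Aut}{\operatorname{Aut}}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Step}[Theorem]{}

\begin{document}

\title[Hypertree towers and extremal cycles]{Hypertree towers and extremal cycles on moduli of stable rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castravet and Tevelev showed that irreducible hypertrees give extremal divisors on $\oM_{0,n}$. We extend this to higher codimension and obtain rigid extremal cycles meeting $M_{0,n}$ in every dimension from $2$ to $n-4$. We then prove that a subvariety of $M_{0,n}$ of dimension at least two becomes rigid and extremal after marking more points if and only if it is defined over the prime field.
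\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a moduli space of curves, which for divisors goes back to Harris and Mumford \cite{HM}, is to find its extremal effective cycles. In genus zero, Fulton asked whether boundary strata generate the effective cones in all dimensions (see \cite{KM}). Keel and Vermeire \cite{V} found a divisor on $\oM_{0,6}$ for which this fails, and Castravet and Tevelev \cite{CT} recognized it as the first member of a large family. Our subject is the same question in higher codimension: which subvarieties that meet $M_{0,n}$ are extremal?

The ground field $k$ is algebraically closed, of any characteristic. Its prime field is $k_0$, with algebraic closure $\bar k_0\subset k$. Subvarieties are closed and irreducible. A subvariety of $\oM_{0,n}$ is \emph{interior} if it meets $M_{0,n}$, and its \emph{conjugates} are its images under $\Aut(k)$. The forgetful map that retains the markings in $J$ is denoted by $\pi_J$.

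\begin{Definition}[\cite{CT}]
Let $\Gamma$ be a family of subsets of a finite set $N$, each of size at least three. The \emph{valence} $v_i$ of $i\in N$ is the number of members of $\Gamma$ containing $i$. One calls $\Gamma$ an \emph{irreducible hypertree} if all $v_i\ge2$ and
$$\sum_{A\in\Gamma}(|A|-2)=|N|-2,\qquad \sum_{A\in\Gamma'}(|A|-2)<\Bigl|\bigcup_{A\in\Gamma'}A\Bigr|-2$$
for every proper subfamily $\Gamma'$ with at least two members. A \emph{planar realization} is an injection $N\to\bP^2$ under which the members of $\Gamma$ are exactly the maximal collinear sets of size at least three. Projecting planar realizations to $\bP^1$ from points of the plane gives a locus in $M_{0,N}$. Its closure in $\oM_{0,N}$ is denoted by $D_\Gamma$.
\end{Definition}

The main theorem of \cite{CT} (Theorem 1.5 there) says that $D_\Gamma$ is a prime divisor which spans an extremal ray and is exceptional for a birational contraction. In higher codimension we replace the contraction by a numerical condition, modeled on negative curves on a surface. Let $N_r$ be the space of real $r$-cycles modulo numerical equivalence, and let $\oEff_r\subset N_r$ be the closure of the effective cone.

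\begin{Definition}
Let $Z\subset\oM_{0,n}$ be a subvariety of dimension $r$.
\begin{itemize}
\item $Z$ is \emph{rigid} if it is the only effective real cycle in its numerical class.
\item $Z$ \emph{spans an edge} if $[Z]^\perp$ is spanned by linear forms that are non-negative on $\oEff_r$. The ray of $[Z]$ is then extremal in $\oEff_r$.
\item $Z$ is \emph{negative} if there is a linear form $\alpha$ on $N_r$ with $\alpha(Z)<0$ and $\alpha(W)\ge0$ for every other $r$-dimensional subvariety $W$. It is \emph{negative up to conjugation} if the last inequality is required only when $W$ is not a conjugate of $Z$.
\end{itemize}
\end{Definition}

Negative subvarieties are rigid and span edges (Lemma~\ref{edge}).

\begin{Definition}
An interior subvariety $Z\subset\oM_{0,n}$ of dimension $r$ is a \emph{hypertree tower} if, for some ordering of the markings,
\begin{itemize}
\item $Z$ dominates $\oM_{0,\{1,\ldots,r+3\}}$;
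\item every $u>r+3$ is a vertex of valence two in an irreducible hypertree $\Gamma^u$ on a set $N_u\subset\{1,\ldots,u\}$, and $\pi_{N_u}(Z)=D_{\Gamma^u}$.
\end{itemize}
\end{Definition}

Towers of codimension one are exactly the divisors $D_\Gamma$ and their pull-backs (Example~\ref{gluing}). Our first result extends their extremality to any codimension.

\begin{Theorem}\label{towers}
Every hypertree tower is negative. In particular, it is rigid and spans an edge of $\oEff_r(\oM_{0,n})$.
\end{Theorem}

\begin{Corollary}\label{range}
For all $r$ and $n$ with $2\le r\le n-4$, the space $\oM_{0,n}$ contains a negative interior subvariety of dimension $r$. If $3\le r\le n-4$, it contains infinitely many rigid interior subvarieties of dimension $r$.
\end{Corollary}

Towers are rational varieties, and one may wonder how special a rigid subvariety has to be. Since conjugate cycles are numerically equivalent, it has to be defined over $k_0$. Our main result says that there is no other restriction, provided that we may add markings.

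\begin{Theorem}\label{main}
For an interior subvariety $X\subset\oM_{0,n}$ of dimension $r\ge2$, the following are equivalent:
\begin{enumerate}
\item $X$ is defined over the prime field;
\item $X$ is the image of a rigid subvariety under a forgetful map $\oM_{0,m}\to\oM_{0,n}$;
\item for all sufficiently large $m$, there is a negative interior subvariety $Z\subset\oM_{0,m}$ that maps birationally onto $X$.
\end{enumerate}
If $X$ is only defined over $\bar k_0$, then \textup{(3)} holds with $Z$ defined over $\bar k_0$ and negative up to conjugation. Such a $Z$ still spans an edge, and the only effective cycles in its class are combinations of its finitely many conjugates.
\end{Theorem}

\begin{Corollary}\label{birational}
Every variety of dimension $r\ge2$ defined over $\bar k_0$ is birational to an interior subvariety spanning an edge of $\oEff_r(\oM_{0,m})$, for all large $m$. This subvariety can be taken rigid if and only if the variety has a birational model over $k_0$.
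\end{Corollary}

For instance, every abelian surface, K3 surface or surface of general type over $\mathbb Q$ is birational to a rigid extremal surface in some $\oM_{0,m}$.

Here is the idea of the proof. The Keel--Vermeire divisor is the graph of multiplication: its general point is $(\infty,0,1,x,y,xy)$. Its negativity provides a linear form on cycles that penalizes any subvariety on which five markings have two moduli and a sixth is not in the prescribed place. We mark many elements of the function field of $X$, and show that a competing subvariety with a small penalty comes from an embedding of that field. The difficulty is that markings may collide or become constant on the competitor, and then the tests involving them say nothing. We get around this by multiplying the inputs of each test by auxiliary functions that are known to move.

\begin{Remarks}
(a) The conjecture of \cite{CT} that hypertree and boundary divisors generate the effective cone was disproved by Opie \cite{O}; see also \cite{DGJ}. The pseudoeffective cone of divisors was then shown to be non-polyhedral for $n\ge10$ \cite{CLTU}, for $n\ge8$ \cite{M2}, and for $n\ge7$ \cite{Br}. The second assertion of Corollary~\ref{range} starts from Braun's divisors \cite{Br}. Nothing else here depends on them.

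(b) In higher codimension, boundary strata of $\oM_{0,n}$ are extremal in the effective cone by Chen--Coskun \cite{CC} and Blankers \cite{Bl}; see \cite{Ch} for a recent account. Schaffler \cite{S} found further extremal surfaces in the boundary of $\oM_{0,7}$. He also showed that certain interior surfaces lie outside the cone generated by these and the strata. His surfaces are towers (Example~\ref{quadrangle}). We know of no published example of an interior extremal cycle on $\oM_{0,n}$ whose dimension and codimension are both at least two.

(c) Deducing extremality from the rigidity of several push-forwards is a method of Chen--Tarasca \cite{ChT} and Mullane \cite{M1} in positive genus. Section~\ref{sec:towers} is a quantitative version of it, which is what allows us to pass to the closed cone. Encoding arithmetic in configurations goes back to von Staudt and underlies Mn\"ev's universality theorem \cite{Mn}. The auxiliary multipliers imitate the self-correction argument of \cite{BLR}. For other results recovering a field from multiplication and algebraic dependence, see \cite{BRT}.

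(d) Our method does not reach curves, because its basic test lives on a surface. Corollary~\ref{range} is false for $r=1$ and $n\le7$, where F-curves generate the cone \cite{KM}. The F-conjecture, which predicts this for all $n$, has recently been disproved \cite{F}. We do not decide whether Theorem~\ref{main} holds for $r=1$.
\end{Remarks}

The paper is organized as follows. In \S\ref{sec:negative} we check that hypertree divisors are negative and turn this into linear forms on cycles of any dimension. In \S\ref{sec:towers} we treat towers. Section~\ref{sec:rings} is pure algebra and gives a criterion for a partially defined map to be a ring homomorphism. We apply it twice in \S\ref{sec:lifting} to prove Theorem~\ref{main}.

\section{Negative Subvarieties and Test Forms}\label{sec:negative}

A linear form on $N_r$ will be called \emph{non-negative} if it is non-negative on $\oEff_r$.

\begin{Lemma}\label{edge}
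\textup{(a)} Conjugate subvarieties of $\oM_{0,n}$ are numerically equivalent. A rigid subvariety is defined over $k_0$.

\textup{(b)} If $Z$ is negative up to conjugation, then it spans an edge, and every effective real cycle in its class is a combination of its conjugates. If $Z$ is negative, then it is rigid.
\end{Lemma}

\begin{proof}
(a) The Chow ring of $\oM_{0,n}$ is generated by boundary divisors \cite{K}. These are fixed by $\Aut(k)$, so conjugation preserves numerical classes. Thus a rigid subvariety is invariant under $\Aut(k)$, and is defined over the fixed field $k_0$.

(b) Normalize $\alpha$ by $\alpha(Z)=-1$. The map $\beta\mapsto\beta+\beta(Z)\alpha$ is a linear projection onto $[Z]^\perp$. It preserves non-negativity, since the new form vanishes on the conjugates of $Z$ and is at least $\beta$ on all other subvarieties. The cone $\oEff_r$ contains no line \cite[Cor.~3.8]{FL}, so non-negative forms span the dual of $N_r$. Their projections therefore span $[Z]^\perp$.

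Write an effective cycle in the class of $Z$ as $E+E'$, where $E$ is a combination of conjugates with total coefficient $a$, and $E'$ involves no conjugate. Then $[E']=(1-a)[Z]$. Taking degrees gives $a\le1$, and applying $\alpha$ gives $a\ge1$. Hence $E'=0$. Finally, a negative subvariety has no other conjugates, by (a).
\end{proof}

We recall what we need about the class of $D_\Gamma$. Add a marking $*$ and place it at infinity. Kapranov's morphism $\oM_{0,N\cup\{*\}}\to\bP(k^N/k\cdot(1,\ldots,1))$ records the positions $(x_i)_{i\in N}$ up to affine transformations. The Picard group has a basis consisting of the hyperplane class $H$ and the boundary divisors $E_I$, for $1\le|I|\le|N|-3$, along which the points of $N\setminus I$ come together. By \cite[Thm.~4.2]{CT},
\begin{equation}\label{class}
\pi_N^*D_\Gamma\sim(|\Gamma|-1)H-\sum m_IE_I,
\end{equation}
where $m_{\{i\}}=|\Gamma|-v_i$ for $i\in N$, and $m_{N\setminus A}=1$ for $A\in\Gamma$.

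\begin{Proposition}\label{hypertree}
The divisor $D_\Gamma$ of an irreducible hypertree is negative. For $u\in N$, its map to $\oM_{0,N\setminus\{u\}}$ has degree $v_u-1$. In particular this map is dominant, and it is birational if $v_u=2$.
\end{Proposition}

\begin{proof}
A general point of $D_\Gamma$ is the projection of a planar realization from a point $q$. Choose a line at infinity through $q$ that misses the realization, and let $(a_i,b_i)$ be the affine coordinates of its points. The formula $x_i=\lambda a_i+\mu b_i$ defines a rational curve $C\subset\oM_{0,N\cup\{*\}}$, whose image in $\oM_{0,N}$ passes through the given point.

We have $H\cdot C=1$. For each $[\lambda:\mu]$, the points that collide are those on a common line of the corresponding direction, and their differences vanish to order exactly one. So $E_I\cdot C$ equals $1$ if $N\setminus I\in\Gamma$ and $0$ otherwise. Thus the class of $C$ is independent of the choices, and \eqref{class} gives $\pi_N^*D_\Gamma\cdot C=-1$. For any other prime divisor $W$ we can choose $C\not\subset\pi_N^{-1}(W)$, so $\pi_N^*W\cdot C\ge0$.

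A general fiber of the map forgetting $u$ on $\oM_{0,N\cup\{*\}}$ has degree $1$ on $H$ and $E_{\{u\}}$, and degree $0$ on the other $E_I$. It maps isomorphically to a fiber of $\oM_{0,N}\to\oM_{0,N\setminus\{u\}}$. By \eqref{class}, the latter meets $D_\Gamma$ with multiplicity $v_u-1$.
\end{proof}

\begin{Example}\label{KV}
For general $x,y$, the points $(0,0)$, $(1,1)$, $(x,1)$, $(y,y)$, $(xy,y)$ and the horizontal point at infinity are the six vertices of a complete quadrilateral. They realize an irreducible hypertree in which all valences are two. Projecting vertically, we see that its divisor, the \emph{Keel--Vermeire divisor}, is the closure of the locus
$$(\infty,\,0,\,1,\,x,\,y,\,xy)\in M_{0,6}.$$
\end{Example}

\begin{Definition}
Fix $r$. A \emph{chart} on $\oM_{0,S}$ \emph{based on} $T\subset S$ is a morphism
$$p=(\pi_T,\pi_{Q_1},\ldots,\pi_{Q_e}):\ \oM_{0,S}\to\oM_{0,T}\times(\bP^1)^e,$$
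where the $Q_i\subset S$ have four elements and $|T|-3+e=r$. For an $r$-dimensional subvariety $W$, let $\deg_p(W)$ be the degree of $p|_W$, taken to be zero if $p|_W$ is not dominant. This is a non-negative form on $N_r(\oM_{0,S})$.
\end{Definition}

\begin{Lemma}\label{test}
Let $\Gamma$ be an irreducible hypertree on $T\sqcup\{u\}\subset S$ with $v_u=2$, and let $p$ be a chart based on $T$. There is a non-negative form $\eta$ on $N_r(\oM_{0,S})$ such that, for every $r$-dimensional subvariety $W$,
$$\eta(W)=0\ \text{ if }\ \pi_{T\cup\{u\}}(W)=D_\Gamma,\qquad \eta(W)\ge\deg_p(W)\ \text{ otherwise.}$$
\end{Lemma}

\begin{proof}
Write $\pi=\pi_{T\cup\{u\}}$ and $D=D_\Gamma$. On divisors of $\oM_{0,T\cup\{u\}}$, let $\alpha$ be a form that exhibits $D$ as negative, with $\alpha(D)=-1$, and let $\delta$ be the degree over $\oM_{0,T}$. By Proposition~\ref{hypertree}, the form $\alpha+\delta$ vanishes on $D$ and is at least $\delta$ on other prime divisors. Let $h_i$ be the class of a fiber of $\pi_{Q_i}$, and put
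$$\eta(W)=(\alpha+\delta)\bigl(\pi_*(h_1\cdots h_e\cdot[W])\bigr).$$
The class $h_1\cdots h_e\cdot[W]$ is represented by a general fiber $F$ of $W\to(\bP^1)^e$, which may be empty. The divisor $\pi_*F$ is effective, and $\delta(\pi_*F)=\deg_p(W)$.

If $\pi(W)=D$, then $\pi_*F$ is a multiple of $D$ and $\eta(W)=0$. Otherwise it suffices to see that $D$ is not a component of $\pi_*F$. This is clear if $\pi(W)\subsetneq D$. If $\pi(W)\not\subset D$, then $W\cap\pi^{-1}(D)$ is a proper closed subset of $W$, so it contains no component of a general fiber.
\end{proof}

\section{Towers of Hypertrees}\label{sec:towers}

Fix an interior subvariety $Z\subset\oM_{0,S}$ of dimension $r$, and a set $B\subset S$ of $r+3$ markings such that $Z$ dominates $\oM_{0,B}$. We write $\deg_B$ for the degree of the chart $\pi_B$.

\begin{Definition}\label{controlled}
A set $J$ with $B\subset J\subset S$ is \emph{controlled} if there is a non-negative form $\eta$ on $N_r(\oM_{0,S})$ such that $\eta(Z)=0$ and
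$$\eta(W)\ge\deg_B(W)$$
for every $r$-dimensional subvariety $W$ for which $\pi_J(W)$ is not a conjugate of $\pi_J(Z)$.
\end{Definition}

The set $B$ is controlled, with $\eta=0$. If $S$ is controlled, then the form $\eta-\deg_B$ shows that $Z$ is negative up to conjugation. We pass from $B$ to $S$ one marking at a time.

\begin{Lemma}\label{step}
Let $B\subset J\subset S$, $T\subset J$ and $u\in S\setminus J$. Suppose that $\pi_{T\cup\{u\}}(Z)=D_\Gamma$, where $\Gamma$ is an irreducible hypertree on $T\cup\{u\}$ with $v_u=2$.

\textup{(a)} Let $Z'$ be a conjugate of $Z$. If a subvariety $W$ has $\pi_J(W)=\pi_J(Z')$ and $\pi_{T\cup\{u\}}(W)=D_\Gamma$, then $\pi_{J\cup\{u\}}(W)=\pi_{J\cup\{u\}}(Z')$.

\textup{(b)} If $J$ is controlled, then so is $J\cup\{u\}$.

\textup{(c)} If $S=J\cup\{u\}$ and $\pi_J(Z)$ is rigid, then $Z$ is rigid.
\end{Lemma}

\begin{proof}
(a) Over $M_{0,J}$, the space $\oM_{0,J\cup\{u\}}$ is the pull-back of the universal curve over $M_{0,T}$, and $D_\Gamma$ is a rational section of that curve. The generic point of $\pi_J(Z')$ lies in $M_{0,J}$ and maps to the generic point of $M_{0,T}$. So exactly one point above it maps to $D_\Gamma$. This point is the image of the generic point of $W$. It is also the image of the generic point of $Z'$, because $D_\Gamma$ is defined over $k_0$ by Proposition~\ref{hypertree} and Lemma~\ref{edge}.

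(b) The variety $\pi_J(Z)$ has dimension $r$ and dominates $\oM_{0,T}$, and its function field is generated by cross-ratios. Hence there is a chart $p$ based on $T$ that factors through $\pi_J$ and has $\deg_p(Z)>0$. Let $\eta'$ be the form of Lemma~\ref{test}, let $\eta$ control $J$, and put $\lambda=\deg_B(Z)/\deg_p(Z)$. The form $\eta+\lambda\eta'$ is non-negative and vanishes on $Z$.

Suppose $\pi_{J\cup\{u\}}(W)$ is not a conjugate of $\pi_{J\cup\{u\}}(Z)$. If $\pi_J(W)$ is not a conjugate of $\pi_J(Z)$, then already $\eta(W)\ge\deg_B(W)$. If it is, then $\pi_{J*}[W]$ is proportional to $\pi_{J*}[Z]$, and $\pi_{T\cup\{u\}}(W)\ne D_\Gamma$ by (a). Therefore
$$\lambda\eta'(W)\ge\lambda\deg_p(W)=\deg_B(W).$$

(c) Let $[Z]=\sum a_i[W_i]$ with $a_i>0$, and keep $p$ and $\eta'$ as in (b). Then $\eta'(W_i)=0$ for all $i$. If $\pi_{J*}[W_i]\ne0$, then $\pi_J(W_i)=\pi_J(Z)$ by rigidity, so $\deg_p(W_i)>0$. Lemma~\ref{test} and (a) now give $W_i=Z$. Pushing forward by $\pi_J$ shows that $Z$ has coefficient $1$. The rest of the cycle is effective and numerically trivial, hence zero.
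\end{proof}

\begin{proof}[Proof of Theorem~\ref{towers}]
Take $B=\{1,\ldots,r+3\}$. By Lemma~\ref{step}(b) and induction, the set of all markings is controlled. So $Z$ is negative up to conjugation. By Lemma~\ref{step}(a) with $W=Z$, and the same induction, every conjugate of $Z$ equals $Z$.
\end{proof}

\begin{Example}\label{gluing}
An irreducible hypertree always has a vertex of valence two, since $\sum v_i=|N|-2+2|\Gamma|<3|N|$. So hypertree divisors and their pull-backs are towers, by Proposition~\ref{hypertree}.

More generally, take irreducible hypertrees $\Gamma^1,\ldots,\Gamma^c$ on subsets $N_1,\ldots,N_c$ of $\{1,\ldots,n\}$. Call a vertex of $N_j$ \emph{new} if it lies in no earlier $N_i$. Suppose that each $N_j$ has at least two new vertices, including a vertex $u_j$ of valence two. Suppose also that, for $j>1$, the vertices of $N_j$ that are not new form a proper subset of a single earlier $N_i$.

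Put all markings other than the $u_j$ in general position, and place $u_1,\ldots,u_c$ in turn so that the points of $N_j$ lie on $D_{\Gamma^j}$. By Proposition~\ref{hypertree} and induction, the points of $N_j\setminus\{u_j\}$ have general moduli. The position of $u_j$ is thus determined. It varies with each of the other new vertices, so it does not coincide with an earlier marking. The result is a tower of codimension $c$.
\end{Example}

\begin{Example}\label{quadrangle}
Take four general points $1,2,3,4$ of $\bP^2$ and the diagonal points $5=12\cap34$, $6=13\cap24$, $7=14\cap23$. Their projections sweep out a surface in $\oM_{0,7}$, a special hypertree surface in the terminology of \cite{S}. Omitting either $6$ or $7$ leaves the vertices of a complete quadrilateral, which is unique up to projective transformations. So this surface is a tower. It is rigid and spans an edge of $\oEff_2(\oM_{0,7})$.
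\end{Example}

\begin{proof}[Proof of Corollary~\ref{range}]
Let $c=n-3-r$. The closure of the locus
$$(\infty,\,0,\,1,\,t_1,\ldots,t_r,\ t_1t_2,\ t_1^2t_2,\ \ldots,\ t_1^ct_2)$$
is a tower, because the markings $\infty,0,1,t_1,t_1^{i-1}t_2,t_1^it_2$ sweep out a Keel--Vermeire divisor for each $i\ge1$.

Now let $r\ge3$. By \cite[Thm.~1]{Br}, in every characteristic $\oM_{0,7}$ has infinitely many prime divisors that span extremal rays and have no moving multiple. They are rigid in our sense, and all but finitely many are interior.

The preimage of a rigid interior divisor $D$ under a map forgetting one point is irreducible, and it is again rigid. Indeed, an effective divisor in its class has degree zero on the fibers, so each component maps onto a divisor. Intersecting with an ample class and pushing forward shows that all these images equal $D$. Thus $\oM_{0,r+4}$ has infinitely many rigid interior divisors.

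Finally, let $Z$ be any rigid interior subvariety of dimension $r$. Normalize three markings to $\infty,0,1$, and choose two others whose positions $t_1,t_2$ are algebraically independent. Add a marking at $t_1^it_2$, where $i\ge1$ is the least exponent for which this position is unoccupied. The result is birational to $Z$ and is rigid by Lemma~\ref{step}(c). Repeat until there are $n$ markings.
\end{proof}

\section{Parallelograms and Ring Homomorphisms}\label{sec:rings}

Let $K$ and $L$ be fields containing $k_0$. Suppose that some pairs $(f,g)\in L^2$ have been declared \emph{good}, subject to three axioms:
\begin{itemize}
\item[(G1)] a good pair is algebraically independent over $k_0$;
\item[(G2)] whether $(f,g)$ is good depends only on the field $k_0(f,g)$;
\item[(G3)] if $(ff',g)$ is good, then $(f,g)$ or $(f',g)$ is good.
\end{itemize}
We call a triple $a,b,c\in L^\times$ good if $(b/a,c/a)$ is good. By (G2), this does not depend on the order of the triple.

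\begin{Definition}
Let $C\subset K$ contain $0$ and $1$, and let $\phi:C\to L$ be a map fixing $0$ and $1$. We say that $\phi$ obeys the \emph{parallelogram rule} if, whenever the images of $a,b,c\in C$ form a good triple,
$$bc/a\in C\qquad\text{and}\qquad\phi(bc/a)=\phi(b)\phi(c)/\phi(a).$$
\end{Definition}

\begin{Theorem}\label{ring}
Suppose that $(\phi(s),\phi(t))$ is good for some $s,t\in C$. Suppose also that both $\phi$ and the map $z\mapsto1-\phi(1-z)$, defined on $1-C$, obey the parallelogram rule. Then $C$ is a subring of $K$ and $\phi$ is a ring homomorphism. If moreover $C$ contains a transcendence basis of $K/k_0$ whose images are algebraically independent over $k_0$, then $C$ is a field.
\end{Theorem}

\begin{proof}
Identify $C$ with the graph $A$ of $\phi$ in the ring $K\times L$, and write $z^*$ for the second coordinate of an element $z$ of this ring. Put
$$U=\{z\in A:\ z^*\ne0\},\qquad U'=\{z\in1-A:\ z^*\ne0\}.$$
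Both sets consist of units of $K\times L$, since $\phi$ fixes $0$ and $1$. The hypotheses are symmetric under $z\mapsto1-z$, and this symmetry exchanges the roles of $U$ and $U'$.

\begin{Step}
\emph{The sets $U$ and $U'$ are multiplicative groups.} The rule applied to $1,s,t$ gives $st\in U$. Let $z\in U$. Since $t^*=z^*\cdot(t^*/z^*)$, axioms (G2) and (G3) show that $(s^*,z^*/a^*)$ is good for some $a\in\{1,t\}$. So $a,sa,z\in U$ have a good image. Applying the rule in two orders gives $sz\in U$ and $z/s\in U$. Likewise $t^{\pm1}U\subset U$.

Let $z,w\in U$. Write $s=(sz)z^{-1}$ and $t=(tw)w^{-1}$. Using (G2) and (G3) twice, we find $i,j\in\{0,1\}$ such that $1,s^iz,t^jw$ have a good image. Then $s^iz/(t^jw)\in U$, hence $z/w\in U$. The claim for $U'$ follows by symmetry.
\end{Step}

\begin{Step}\label{sum}
\emph{If $z,w\in U$ and $z^*/w^*\notin k_0$, then $z\pm w\in U$.} Dividing by $w$, we may assume $w=1$. By (G1), $k_0(s^*)\cap k_0(t^*)=k_0$. After exchanging $s$ and $t$ if necessary, $z$ belongs to
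$$A_0=\{y\in A:\ y^*\notin k_0(s^*)\}\subset U\cap(1-U').$$
Since $U$ and $U'$ are groups, the maps
$$\sigma(y)=sy,\qquad\rho(y)=1-(1-s)(1-y)$$
are permutations of $A_0$. We compute $\sigma^{-1}\rho\sigma(y)=1+(1-s)y=\rho(y+1)$. So translation by $1$ is the commutator $\rho^{-1}\sigma^{-1}\rho\sigma$, and $z\pm1\in A_0$.
\end{Step}

\begin{Step}
Let $R$ be the additive group generated by $U$, which is a subring of $K\times L$. \emph{We claim that $U=\{z\in R:\ z^*\ne0\}$.} Let $z=\pm z_1\pm\cdots\pm z_l$ with $z_i\in U$ and $z^*\ne0$. Let $V$ be the $k_0$-span of the $z_i^*$. As $s^*$ is transcendental over $k_0$, some power $w$ of $s$ has $w^*\notin V$.

Add the terms $\pm z_i$ to $w$ one at a time. Each partial sum has second coordinate in $w^*+V$, so \ref{sum} applies at every step, and $w+z\in U$. Finally $(w+z)^*/w^*\notin k_0$, because $z^*$ is a non-zero element of $V$. Subtracting $w$ gives $z\in U$.
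\end{Step}

\begin{Step}
\emph{We have $A=R$.} Let $R'$ be the ring generated by $U'$. If $z\in U$ and $z^*\ne1$, then $1-z\in U'$, so $z\in R'$. If $z\in U$ and $z^*=1$, then $z=s^{-1}\cdot sz\in R'$ as well. Thus $R\subset R'$, and $R=R'$ by symmetry. The previous step, for $U$ and for $U'$, now gives
$$A=U\cup(1-U')=\{z\in R:\ z^*\ne0\}\cup\{z\in R:\ z^*\ne1\}=R.$$
\end{Step}

So $C$ is a ring and $\phi$ is a homomorphism. Since $U$ is a group, elements outside $\ker\phi$ are invertible in $C$. Under the last hypothesis, $C$ therefore contains the field generated by the transcendence basis. Being a domain algebraic over that field, $C$ is a field.
\end{proof}

\section{Lifting Subvarieties to Edges}\label{sec:lifting}

Let $X\subset\oM_{0,n}$ be an interior subvariety of dimension $r\ge2$ defined over $\bar k_0$. Place the first three markings at $\infty,0,1$. The positions of the others are functions $x_4,\ldots,x_n\in k(X)$. Put
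$$K=k_0(x_4,\ldots,x_n),\qquad N=\{\infty,0,1,x_4,\ldots,x_n\}\subset\bP^1(K).$$
Because $X$ is defined over $\bar k_0$, elements of $K$ are algebraically independent over $k_0$ if and only if they are so over $k$. Choose a transcendence basis $t_1,\ldots,t_r$ of $K/k_0$ among the $x_i$, and let $B=\{\infty,0,1,t_1,\ldots,t_r\}$.

A finite set $S$ with $N\subset S\subset\bP^1(K)$ defines a rational map $X\dashrightarrow M_{0,S}$. The closure of its image is an interior subvariety $Z_S\subset\oM_{0,S}$, and $\pi_N:Z_S\to X$ is birational. The variety $Z_S$ is defined over any field of definition of $X$.

\begin{Definition}
Let $G$ be the group of the six fractional linear transformations that permute $\infty,0,1$. A \emph{test} $\tau$ consists of an element $\gamma\in G$ and three distinct elements $a,b,c\in K^\times$. Its \emph{input} and \emph{output} are
$$T_\tau=\gamma(\{\infty,0,a,b,c\}),\qquad u_\tau=\gamma(bc/a).$$
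The test is \emph{free} if $b/a$ and $c/a$ are algebraically independent.
\end{Definition}

Suppose that $S$ contains the input and the output. If $\tau$ is free, then $u_\tau\notin T_\tau$, and $Z_S$ maps onto a Keel--Vermeire divisor $D_\tau\subset\oM_{0,T_\tau\cup\{u_\tau\}}$ by Example~\ref{KV}. If $\tau$ is not free, then $Z_S$ does not dominate $\oM_{0,T_\tau}$.

\begin{Proposition}\label{construct}
Every element of $K$ can be reached from $N$ in finitely many steps, each of which adjoins the output of a free test whose input is already present.
\end{Proposition}

\begin{proof}
Let $C\subset K$ be the set of elements that can be reached. Take $L=K$, declare the algebraically independent pairs good, and let $\phi$ be the inclusion. Axioms (G1)--(G3) hold. Tests with $\gamma(z)=z$ and with $\gamma(z)=1-z$ give the two parallelogram rules. By Theorem~\ref{ring}, $C$ is a field. It contains $x_4,\ldots,x_n$, so $C=K$.
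\end{proof}

\begin{Proposition}\label{core}
There is a finite set $S$ such that $N$ is controlled for $Z_S$, in the sense of Definition~\ref{controlled}. The same is then true for every larger finite set.
\end{Proposition}

\begin{proof}
The last assertion follows by composing the controlling form with the push-forward $\pi_{S*}$, through which $\deg_B$ also factors. The proof of the first has five steps.

\begin{Step}\label{retract}
Let $W\subset\oM_{0,S}$ be any $r$-dimensional subvariety with $\deg_B(W)>0$. It may lie in the boundary. The stable curve over its generic point has a unique component onto which the markings $\infty,0,1$ retract to three distinct points. Identify this component with $\bP^1$ by means of these points. Retracting all markings gives a map
$$\phi_W:S\to\bP^1(k(W))$$
fixing $\infty,0,1$. Suppose that $\phi_W$ takes at least three values on $J\subset S$. Then our component is not contracted by $\pi_J$. Hence $\pi_J(W)$ is interior if and only if $\phi_W$ is injective on $J$, and in that case the generic point of $W$ maps to the configuration $(\phi_W(z))_{z\in J}$.

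The functions $\phi_W(t_1),\ldots,\phi_W(t_r)$ form a transcendence basis of $k(W)/k$. For $f,g\in k(W)$ put
$$\langle f,g\rangle_W=\bigl[k(W):k(f,g,\phi_W(t_3),\ldots,\phi_W(t_r))\bigr]$$
if this degree is finite, and $\langle f,g\rangle_W=0$ otherwise. Then $\langle\phi_W(t_1),\phi_W(t_2)\rangle_W=\deg_B(W)$, and
\begin{equation}\label{subadd}
\langle ff',g\rangle_W\le\langle f,g\rangle_W+\langle f',g\rangle_W.
\end{equation}
To see this, let $E=k(g,\phi_W(t_3),\ldots,\phi_W(t_r))$. All three terms vanish unless $k(W)$ is a function field of one variable over $E$. In that case $\langle f,g\rangle_W$ is the degree over $E$ of the polar divisor of $f$, which is subadditive.
\end{Step}

\begin{Step}
Let $\tau$ be a test with input and output in $S$. Let $p_\tau$ be the chart based on $T_\tau$ with quadruples $\{\infty,0,1,t_i\}$ for $3\le i\le r$. If $\tau$ is free, let $\eta_\tau$ be the form of Lemma~\ref{test} for $D_\tau$ and $p_\tau$. Otherwise let $\eta_\tau=\deg_{p_\tau}$. In both cases $\eta_\tau$ is non-negative and vanishes on $Z_S$, and
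\begin{equation}\label{pass}
\eta_\tau(W)<\deg_{p_\tau}(W)\quad\Longrightarrow\quad\tau\text{ is free and }\pi_{T_\tau\cup\{u_\tau\}}(W)=D_\tau.
\end{equation}

The field $K$ is countable, so we can list all tests as $\tau_1,\tau_2,\ldots$. Choose finite sets $N\subset S_1\subset S_2\subset\cdots$ exhausting $\bP^1(K)$, with $S_j$ containing the inputs and outputs of the first $j$ tests. Suppose that the proposition is false. Then the form $j(\eta_{\tau_1}+\cdots+\eta_{\tau_j})$ does not control $N$ for $Z_{S_j}$. So there is an $r$-dimensional subvariety $W_j\subset\oM_{0,S_j}$ such that $\pi_N(W_j)$ is not a conjugate of $X$ and
\begin{equation}\label{small}
0\le\eta_{\tau_i}(W_j)<\tfrac1j\deg_B(W_j)\qquad\text{for }i\le j.
\end{equation}
In particular $\deg_B(W_j)>0$, so \ref{retract} applies to $W_j$.
\end{Step}

\begin{Step}
Fix a non-principal ultrafilter on the set of indices $j$, and let ``almost all'' refer to it. Let $L$ be the ultraproduct of the fields $k(W_j)$. Its elements are sequences $f=(f_j)$, two of which are identified if they agree for almost all $j$. The maps $\phi_{W_j}$ define a map
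$$\phi:\bP^1(K)\to\bP^1(L)$$
fixing $\infty,0,1$. Call $(f,g)\in L^2$ \emph{good} if, for some real $\varepsilon>0$,
$$\langle f_j,g_j\rangle_{W_j}\ge\varepsilon\deg_B(W_j)\qquad\text{for almost all }j.$$
Axiom (G1) holds because $f_j,g_j$ are then algebraically independent for almost all $j$. Axiom (G2) holds because an equality $k_0(f,g)=k_0(f',g')$ is expressed by four rational identities over $k_0$, which remain true for almost all $j$. Axiom (G3) follows from \eqref{subadd}. The pair $(\phi(t_1),\phi(t_2))$ is good, and $\phi(t_1),\ldots,\phi(t_r)$ are algebraically independent over $k_0$.
\end{Step}

\begin{Step}
For $\gamma\in G$, put $\phi^\gamma=\gamma^{-1}\phi\gamma$ and $C^\gamma=\{z\in K:\ \phi^\gamma(z)\ne\infty\}$. \emph{We claim that $\phi^\gamma:C^\gamma\to L$ obeys the parallelogram rule.}

Suppose that the images of $a,b,c\in C^\gamma$ form a good triple. Then $a,b,c$ are distinct and non-zero, so together with $\gamma$ they form a test $\tau$. Put $f=\phi^\gamma(b)/\phi^\gamma(a)$ and $g=\phi^\gamma(c)/\phi^\gamma(a)$. For almost all $j$, the map $\phi_{W_j}$ is injective on $T_\tau$, and the resulting point of $M_{0,T_\tau}$ is $(\infty,0,1,f_j,g_j)$. By goodness and \eqref{small},
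$$\deg_{p_\tau}(W_j)=\langle f_j,g_j\rangle_{W_j}\ge\varepsilon\deg_B(W_j)>\eta_\tau(W_j)$$
for almost all $j$. By \eqref{pass}, $W_j$ maps onto $D_\tau$. Since $D_\tau$ is interior, \ref{retract} shows that $\phi_{W_j}$ sends $T_\tau\cup\{u_\tau\}$ to a configuration equivalent to $(\infty,0,1,f_j,g_j,f_jg_j)$. This says that $\phi^\gamma(bc/a)=\phi^\gamma(a)fg$, as claimed.
\end{Step}

\begin{Step}
The map $z\mapsto1-\phi^\gamma(1-z)$ is again of the form $\phi^{\gamma'}$. So Theorem~\ref{ring} applies to each $\phi^\gamma$, with the transcendence basis $\gamma^{-1}(t_1),\ldots,\gamma^{-1}(t_r)$. Thus $C^\gamma$ is a field, and $\phi^\gamma$ embeds it in $L$.

Suppose $\phi(z)=\infty$ for some $z\in K$, necessarily non-zero. For $\gamma(y)=1/y$ we get $\phi^\gamma(1/z)=0$, which is impossible for an embedding. Hence $\phi$ restricts to a field embedding $K\to L$.

Let $\mathfrak p$ be the ideal of polynomial relations among $x_4,\ldots,x_n$ over $k_0$. Its zero set in $M_{0,n}$ is the union of the conjugates of $X\cap M_{0,n}$. Since $\mathfrak p$ is finitely generated, for almost all $j$ the map $\phi_{W_j}$ is injective on $N$ and the functions $\phi_{W_j}(x_i)$ satisfy all relations in $\mathfrak p$. So $\pi_N(W_j)$ is contained in a conjugate of $X$. It has dimension $r$, because $\deg_B(W_j)>0$. It therefore equals that conjugate, contrary to the choice of $W_j$.
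\end{Step}

This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{edge}, (3) implies (2) and (2) implies (1).

Let $X$ be defined over $\bar k_0$, and take $S$ as in Proposition~\ref{core}. By Proposition~\ref{construct}, we may enlarge $S$ so that it is obtained from $N$ by adjoining outputs of free tests one at a time. By further adjoining those of $t_1t_2,t_1^2t_2,\ldots$ that are missing, in this order, we can make $|S|$ equal to any sufficiently large integer $m$.

The set $N$ is controlled for $Z_S$. Applying Lemma~\ref{step}(b) at each adjunction, we find that $S$ is controlled. Hence $Z_S$ is negative up to conjugation, and Lemma~\ref{edge} gives the last assertions of the theorem. If $X$ is defined over $k_0$, then so is $Z_S$, which is therefore negative. Thus (1) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{birational}]
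Take a model over $\bar k_0$, or over $k_0$ if there is one. Choose generators $x_4,\ldots,x_n$ of its function field that are distinct from each other and from $0$ and $1$. The point $(\infty,0,1,x_4,\ldots,x_n)$ identifies the variety birationally with an interior subvariety of $\oM_{0,n}$ defined over the same field. Now apply Theorem~\ref{main}. A model over $k_0$ is necessary for rigidity by Lemma~\ref{edge}(a).
\end{proof}

\end{document}
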